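\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\sect}[1]{\smallskip{\bf #1.-- }}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\ola}{\overleftarrow}
\newcommand{\ora}{\overrightarrow}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Chaos and self-averaging in the non-equilibrium Einstein relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a disordered ring of $N$ sites, the ratio between the drift velocity $v$ and the diffusion coefficient $D$ is a non-linear function of the affinity $s$, parametrized by an effective length $a_s$. We determine this function for large $N$. For weak driving $a_s/N\to1$, which gives a sample-independent extension of the Einstein relation. At finite affinity in the Sinai regime, the curve of a single sample has no deterministic limit. It fluctuates on the scale $\delta s\sim1/\sqrt{\ln N}$, where it converges to an explicit stationary process, and its values at distinct affinities become independent. After smoothing over $s$ every typical sample obeys $a_s=(1-\mu)N$, where $\mu(s)$ is the anomalous drift exponent.
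\end{abstract}

\maketitle

\section{Introduction}

Close to equilibrium, the drift and the diffusion of a Brownian particle are tied together by the Einstein-Smoluchowski relation (ESR). In terms of the affinity $s$, the entropy produced per unit distance, it reads $v/D=s$. Hurowitz and Cohen \cite{HC} showed that this fails for driven hopping on a lattice, and replaced it by
\begin{equation}\label{esr}
\frac{v}{D}=\frac{2}{a_s}\tanh\left(\frac{a_ss}{2}\right).
\end{equation}
A clean lattice has $a_s=1$. In the presence of disorder \Eq{esr} is a definition of $a_s$, and it has predictive power only insofar as this length is known. Using numerics and scaling arguments, Ref.~\cite{HC} concluded that $a_s\sim N$ below a threshold $s_2$, and that it is finite above it.

\sect{Model of interest}
A particle hops on a ring of $N\ge3$ sites. Bond $n$ joins sites $n$ and $n{+}1$, and carries the rates
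\begin{equation}\label{model}
\ora{w}_n=e^{\mathcal S_n/2},\quad \ola{w}_n=e^{-\mathcal S_n/2},\quad \mathcal S_n=s-\eta_n+\bar\eta .
\end{equation}
The $\eta_n$ are independent and identically distributed. They are bounded, with zero mean and a probability density, as for the box distribution of \cite{HC}. Their sample mean $\bar\eta$ is included so that the total affinity is exactly $A=Ns$. The sample is kept fixed while $s>0$ is varied.

Let $\Lambda(\mu)=\ln\av{e^{\mu\eta}}$ and $s_\mu=\Lambda(\mu)/\mu$. This is an increasing function, with inverse $\mu(s)$. The drift on an infinite chain is anomalous in the Sinai regime $s<s_1$, and diffusion is normal for $s>s_2$ \cite{Sinai,KKS,Derrida,BCGL}.

\sect{Previous studies}
Exact expressions for $v$ and $D$ on a given ring are due to Derrida \cite{Derrida}, see also \cite{Koza}. The sharp bound $2D/v\ge\coth(s/2)$, which amounts to $a_s\ge1$, was obtained in the context of the thermodynamic uncertainty relation \cite{BS,PBS}. The relaxation spectrum of the ring was studied in \cite{HC2}.

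The closest results concern a {\em single fixed} bias. For an infinite chain with $\mu<2$ it has been proved that the fluctuations of passage times come from a Poisson process of deep traps \cite{PS,ESTZ,DG}. For the periodic quenched trap model, the size dependence of $v$ and $D$ and their lack of self-averaging were derived in \cite{AS}. The one-point laws that we find below agree with these works, and we do not regard their form as new.

These works do not describe the {\em curve} $s\mapsto v/D$ of one sample, which is the object of \Eq{esr}. Nor do they cover the approach to equilibrium. Our purpose is to supply both. We obtain the limit law of the curve, prove that distinct affinities decouple, and deduce a deterministic relation for a single sample. The main text gives the statements, and the appendices contain the proofs.

\section{Drift and diffusion}

We begin by rearranging the exact solution \cite{Derrida,Koza}. This section applies to arbitrary positive rates with $A>0$. An {\em arc} $I=[i,j]$ is a run of consecutive sites $i,i{+}1,\dots,j$, of length $\ell=j-i\in\{0,\dots,N{-}1\}$. Its weight is
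\begin{equation}
W(I)=\frac{1}{\ora{w}_j}\prod_{n=i}^{j-1}\frac{\ola{w}_n}{\ora{w}_n}.
\end{equation}
Two arcs {\em overlap} if they share a site. Define
\begin{equation}
Z=\sum_IW(I),\qquad V=\!\sum_{I,J\ \text{overlap}}\!W(I)W(J),
\end{equation}
where the second sum is over ordered pairs. Then $Y=V/Z^2$ is the probability that two arcs, drawn independently with probabilities $W/Z$, overlap.

Let $\bm W(\chi)$ be the rate matrix with counting factors $e^{\pm\chi}$ on one bond. Its leading eigenvalue is $\lambda=(v/N)\chi+(D/N^2)\chi^2+O(\chi^3)$. Only the two cyclic permutations make the determinant depend on $\chi$, hence $\lambda$ solves
\begin{equation}\label{char}
\frac{\det[\lambda-\bm W(0)]}{\prod_n\ora{w}_n}=(e^{\chi}-1)+e^{-A}(e^{-\chi}-1).
\end{equation}
By the matrix-forest theorem \cite{CA}, the coefficient of $\lambda^k$ in the determinant is the total weight of the spanning forests with $k$ rooted trees, with all bonds directed towards the roots. On a ring, a tree with root $i$ and last site $j$ contributes $W([i,j])$ after the division by $\prod\ora{w}_n$. The forests thus correspond one-to-one to sets of $k$ disjoint arcs, and the left side of \Eq{char} is $Z\lambda+\frac12(Z^2-V)\lambda^2+O(\lambda^3)$. Comparing the first two orders in $\chi$ gives
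\begin{align}
v&=N(1-e^{-A})/Z,\label{v}\\
\frac{2D}{Nv}&=\coth\left(\frac A2\right)-(1-e^{-A})(1-Y).\label{exact}
\end{align}

\Eq{esr} says that $2D/v=a_s\coth(a_ss/2)$, which increases with $a_s$. It follows from \cite{BS,PBS} and \Eq{exact} that $a_s$ is well defined, with $1\le a_s\le N$. Since $0\le a\coth(as/2)-a\le2/s$, for $s$ bounded away from zero we have
\begin{equation}\label{aY}
a_s=NY+O(1).
\end{equation}
For small $s$ we use instead
\begin{equation}\label{aY2}
0\le1-a_s/N\le C\,(1-Y),
\end{equation}
with an absolute constant $C$. To get it, note that $(u\coth u)'\ge c\min(u,1)$. Integration over $\alpha\le\alpha'\le1$, with $u=\alpha'A/2$, gives $\coth(A/2)-\alpha\coth(\alpha A/2)\ge\frac c4(1-e^{-A})(1-\alpha)$. Now set $\alpha=a_s/N$ and use \Eq{exact}.

\section{The weak driving limit}

The simplest situation is that of a vanishing affinity, where a single barrier controls the transport.

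{\bf (1)} {\em Let $s=s_N>0$ be any sequence that tends to zero. Then $Y\to1$ in probability. Consequently $a_s/N\to1$, and}
\begin{equation}\label{weak}
\frac vD=\frac2N\tanh\left(\frac{Ns}{2}\right)[1+o(1)]
\end{equation}
{\em in probability.}

The proof is in Appendix~\ref{appD}. No condition is placed on the rate at which $s$ vanishes. \Eq{weak} therefore covers the ESR regime $s\ll1/N$, the crossover, and the entire plateau $v/D=2/N$ for $1/N\ll s\ll1$. Both $v$ and $D$ are sample specific here, but their ratio carries no trace of the disorder.

\section{Digression - the deepest traps}

At finite $s$ several traps compete. We introduce the relevant scales together with a heuristic picture. Apart from $\bar\eta$ and a bounded factor, the weight of an arc is $e^{h}$, where
\begin{equation}
h_s(I)=\sum_{n=i}^{j-1}(\eta_n-s)
\end{equation}
is its {\em height}. With $L=\ln N$ and $\mu=\mu(s)$, set
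\begin{gather}
m=\Lambda'(\mu)-s>0,\qquad\gamma^2=\Lambda''(\mu),\\
H=\frac L\mu,\qquad\ell_0=\frac Hm,\qquad\Delta=\sqrt{\frac{m^3}{\mu\gamma^2L}} .
\end{gather}
The highest arcs have height $H+O(1)$. Their lengths are close to $\ell_0$, with a Gaussian spread $\gamma\sqrt{\ell_0}/m$. A change $\delta s$ multiplies a weight by $e^{-\ell\,\delta s}$, which favors the shorter traps. The ranking of the traps is therefore reshuffled when $\delta s\sim\Delta$.

The resulting limit is constructed as follows. Let $(z_k,g_k)$ be Poisson points of unit density on $\mathbb R\times(0,\infty)$, and let $\phi$ be the standard normal density. For $p>\mu$ define
\begin{equation}\label{X}
X_p(\theta)=\sum_k\left[\frac{\phi(\theta-z_k)}{g_k}\right]^{p/\mu}.
\end{equation}
Each trap is a Gaussian bump along the affinity axis, and the process is stationary in $\theta$. The numbers $\Gamma_k=g_k/\phi(z_k)$ form a unit Poisson process on the half line, with independent standard normal marks $z_k$, and
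\begin{equation}\label{X2}
X_p(\theta)=\sum_k\left[\Gamma_k^{-1}e^{\theta z_k-\theta^2/2}\right]^{p/\mu}.
\end{equation}
In particular $X_p(0)$ is a positive stable variable of index $\mu/p$. This construction underlies Smith's storm model \cite{Smith}, and related processes arise from sums of random-energy type \cite{Kab}.

\section{The Sinai regime}

Our main result makes this picture exact. The symbol $\Rightarrow$ denotes convergence in distribution. For functions of $\theta$ it refers to the uniform norm on any bounded interval.

{\bf (2)} {\em Fix $0<s<s_2$. There is a constant $\kappa(s)>0$ such that, for the ring at affinity $s+\theta\Delta$,}
\begin{equation}\label{limV}
N^{-2/\mu(s+\theta\Delta)}\,V\ \Rightarrow\ \kappa^{2/\mu}X_2(\theta).
\end{equation}
{\em If $s<s_1$ then, jointly with this,}
\begin{equation}\label{limZ}
N^{-1/\mu(s+\theta\Delta)}\,Z\ \Rightarrow\ \kappa^{1/\mu}X_1(\theta).
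\end{equation}

{\bf (3)} {\em For finitely many distinct values of $s$ in the same sample, these limits hold jointly and are independent.}

The proofs are in Appendices~\ref{appA} and~\ref{appB}. By \Eq{aY}, in the Sinai regime
\begin{equation}\label{lima}
\frac{a_{s+\theta\Delta}}{N}\ \Rightarrow\ \frac{X_2(\theta)}{X_1(\theta)^2}.
\end{equation}
The constant $\kappa$ has dropped out, so the disorder enters only through $\mu$ and $\Delta$. At given $\theta$ the right side is $\sum p_k^2$ with the Poisson-Dirichlet weights $p_k\propto\Gamma_k^{-1/\mu}$. It has mean $1-\mu$ and variance $\mu(1-\mu)/3$ \cite{Derrida97}.

\sect{Chaos}
The sum $\sum p_k^2$ exceeds $1-\epsilon$ if $\Gamma_1$ is small enough, and is below $\epsilon$ if enough of the $\Gamma_k$ are smaller than $2\Gamma_1$. Both probabilities are bounded away from zero for $\mu$ in a compact subset of $(0,1)$. Apply statement (3) to many points of an arbitrary interval in $(0,s_1)$. It follows that on this interval, in probability,
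\begin{equation}
\inf_s\,(a_s/N)\to0,\qquad\sup_s\,(a_s/N)\to1 .
\end{equation}
A single large sample sweeps through the whole allowed range in every fixed interval of affinities, however short. The effect resembles the chaos of spin glasses under a change of temperature \cite{BM}.

\sect{Self-averaging}
The same independence restores a deterministic law.

{\bf (4)} {\em For any $0\le s'<s''\le s_1$, in probability,}
\begin{equation}\label{smooth}
\int_{s'}^{s''}\frac{a_s}{N}\,ds\ \to\ \int_{s'}^{s''}[1-\mu(s)]\,ds .
\end{equation}

To prove this, write the mean square of the difference as a double integral over two affinities. The integrand is bounded because $a_s\le N$. By (3) and \Eq{lima} it tends to zero whenever the two affinities are distinct points of $(0,s_1)$. Dominated convergence completes the proof.

\sect{Differential mobility}
The function $\ln Z(s+\theta\Delta)+\theta\Delta\ell_0-H$ is convex in $\theta$. It is bounded in probability by Eqs.~(\ref{limZ}) and (\ref{Hexp}), and hence so is its slope at $\theta=0$. \Eq{v} then gives $d\ln v/ds=\ell_0+O(\sqrt L)$ in probability, and
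\begin{equation}
\frac{\ln N}{N}\,\frac{D}{dv/ds}\ \Rightarrow\ \frac{\mu m}{2}\,\frac{X_2(0)}{X_1(0)^2}.
\end{equation}
The ratio $D/(dv/ds)$, which is unity at equilibrium, is thus of order $N/\ln N$ in the Sinai regime.

\section{The sliding regime}

For $s>s_1$ the velocity self-averages to the known value \cite{Derrida}
\begin{equation}
v_s=\frac{1-\av r}{\av b},\qquad r=e^{\eta-s},\quad b=e^{(\eta-s)/2},
\end{equation}
while $V$ is still governed by the deepest traps. Define
\begin{equation}
B=\frac{1+\av r}{1-\av r}\left[\av{b^2}+\frac{2\av{rb}}{v_s}\right].
\end{equation}

{\bf (5)} {\em For $s_1<s<s_2$,}
\begin{equation}\label{slide}
N^{1-2/\mu(s+\theta\Delta)}\,a_{s+\theta\Delta}\ \Rightarrow\ v_s^2\,\kappa^{2/\mu}X_2(\theta),
\end{equation}
{\em with independent limits for distinct $s$. At the thresholds,}
\begin{align}
\frac{(\ln N)^2}{N}\,a_{s_1}\ &\Rightarrow\ \left(\frac{\kappa m}{\av b}\right)^2X_2(0),\label{c1}\\
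\frac{a_{s_2}}{\ln N}\ &\to\ \frac{v_s^2B}{2m}\quad\text{\em in probability.}\label{c2}
\end{align}

The proof is in Appendix~\ref{appC}. For $s>s_2$ the same calculation gives the finite limit $2D/v\to v_s^2B/(1-\av{r^2})$ of the normal regime \cite{Derrida}.

\begin{table*}
\begin{tabular}{|l||c|c|c|c|c|c|}
\hline
$s$ regime & $s\to0$ & $(0,s_1)$ & $s_1$ & $(s_1,s_2)$ & $s_2$ & $(s_2,\infty)$\\
\hline
$a_s$ & $N$ & $NX_2/X_1^2$ & $NX_2/L^2$ & $N^{2/\mu-1}X_2$ & $L$ & finite\\
\hline
$v$ & \Eq{v} & $N^{1-1/\mu}/X_1$ & $1/L$ & $v_s$ & $v_s$ & $v_s$\\
\hline
$D$ & $\frac12Nv\coth(Ns/2)$ & $N^{2-1/\mu}X_2/X_1^3$ & $NX_2/L^3$ & $N^{2/\mu-1}X_2$ & $L$ & finite\\
\hline
\end{tabular}
\caption{Large-$N$ transport on the disordered ring, with $L=\ln N$. Deterministic prefactors are omitted, except in the first column. The random factors $X_1$ and $X_2$ are defined in \Eq{X}.}
\label{tab}
\end{table*}

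\section{The $s$ dependence of $D$}

For fixed $0<s\le s_2$ the length $a_s$ diverges, hence $D=\frac12a_sv\,[1+o(1)]$. The outcome is summarized in Table~\ref{tab}. Below $s_1$ it confirms the exponents of \cite{HC}, including the change from vanishing to diverging $D$ at $s_{1/2}$, and supplies the random amplitudes. Between $s_1$ and $s_2$ it corrects the estimate $a_s\sim D\sim N$ of \cite{HC}. The exponent is $2/\mu-1$, as in the trap picture \cite{PS,AS}, and it falls continuously from one to zero.

\section{Discussion}

The effective length in \Eq{esr} measures the probability that two independently sampled barriers overlap. Under weak driving one barrier dominates and the upper bound $a_s=N$ is saturated. In the Sinai regime the dominant traps are replaced whenever $s$ moves by an amount of order $1/\sqrt{\ln N}$. The $v/D$ curve is then a reproducible fingerprint of the sample, and its smoothed version $a_s=(1-\mu)N$ is universal. In principle $\mu(s)$ can therefore be read from the long-time drift and diffusion of one ring.

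The results are asymptotic, and we give no rates of convergence. Since $\Delta$ shrinks slowly, a ring of moderate size is expected to show only a few of the fluctuations. We have treated the thresholds $s_1$ and $s_2$ themselves, but not the crossover windows around them. Unbounded or correlated disorder is not covered.

\onecolumngrid
\appendix

\section{Counting arcs}\label{appA}

We write ``w.h.p.'' for ``with probability tending to one'', and $O_P$, $o_P$ for orders in probability. The letters $C,c$ denote positive constants. It is convenient to drop $\bar\eta$ from \Eq{model}, so that the bonds are independent. We then call $s$ the {\em bias}. The ring with affinity $s$ is the ring with bias $s+\bar\eta$, where $\bar\eta=O_P(N^{-1/2})$. At bias $s$ we have $W(I)=b_Ie^{h_s(I)}$, with $b_I=e^{(\eta_j-s)/2}$ bounded above and below. Disjoint arcs depend on disjoint sets of bonds.

Since $\av{e^{\mu(\eta-s)}}=1$, the factor $e^{\mu(\eta-s)}$ defines a tilted law, marked by a star. Under it $\eta-s$ has mean $m$ and variance $\gamma^2$. By strict convexity
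\begin{equation}
\rho=\av{e^{\mu(\eta-s)/2}}=\av{e^{-\mu(\eta-s)/2}}^*<1 .
\end{equation}
Let $h_\ell$ be a sum of $\ell$ increments $\eta-s$. Apply the Markov property at the first visit of this walk to a given unit interval. The mean number of visits under the tilted law is then at most $\sum_\ell\Pr^*(h_\ell\le1)\le e^{\mu/2}/(1-\rho)$. Undoing the tilt, for every real $y$,
\begin{equation}\label{one}
\av{\#\{I:\ h(I)\in[y,y+1]\}}\le\frac{CNe^{-\mu y}}{1-\rho}.
\end{equation}
Here $C$ is uniform for bounded $\mu$, including $\mu\to0$.

Now fix $0<s\le s_2$. For small $c$ we have $\Pr(h_\ell>-c\ell)\le e^{-c'\ell}$, also at a slightly smaller bias, and heights decrease with the bias. So w.h.p.\ the arcs with $\ell>L^2$ have total weight below $e^{-cL^2}$, at all biases near $s$. By \Eq{one}, $Z\le N^C$ w.h.p. These long arcs are therefore negligible in both $Z$ and $V$. We discard them in Appendices~\ref{appB} and~\ref{appC}.

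For two of the remaining arcs $I=[i,j]$ and $J=[i',j']$, put $d=|i-i'|+|j-j'|$ and $\bar h=[h(I)+h(J)]/2$. If they overlap then $\bar h=h(I\cap J)+h'/2$, where $h'$ is the sum over $d$ other bonds. These bonds can be attached to $I\cap J$ in at most $4(d+1)$ ways. Condition on $h'$, apply \Eq{one} to $I\cap J$, and use $\langle e^{\mu h'/2}\rangle=\rho^d$. For each $d\ge0$ this gives
\begin{equation}\label{two}
\av{\#\{(I,J)\text{ overlapping, with given }d:\ \bar h\in[y,y+1]\}}\le C(d+1)\rho^d\,Ne^{-\mu y}.
\end{equation}
The constants are uniform for biases near $s$.

\section{Proof of statements (2) and (3)}\label{appB}

The method of tilting a candidate segment and applying a local limit theorem is borrowed from scan statistics \cite{SY}. The Gaussian law of the length of a high excursion is known from ruin theory \cite{Sieg}. We work on $|\theta|\le T$ with $T\ge1$, and constants may depend on $s$ and $T$. Assertions about $Z$ assume $\mu<1$, and those about $V$ assume $\mu<2$.

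\sect{Rescaling}
Differentiating $\Lambda(\mu)=\mu s$ gives $d\mu/ds=\mu/m$, hence $(1/\mu)'=-1/(\mu m)$ and $(1/\mu)''=\gamma^2/m^3$. Thus
\begin{equation}\label{Hexp}
\frac{L}{\mu(s+\theta\Delta)}=H-\theta\Delta\ell_0+\frac{\theta^2}{2\mu}+o(1).
\end{equation}
Label each arc by $(y,z)$, where $h_s(I)=H+y$ and $\ell=\ell_0-z\gamma\sqrt{\ell_0}/m$. Put $u_\theta(I)=y+\theta z/\mu$. Since $\Delta\gamma\sqrt{\ell_0}/m=1/\mu$,
\begin{equation}\label{shift}
h_{s+\theta\Delta}(I)-\frac{L}{\mu(s+\theta\Delta)}=u_\theta(I)-\frac{\theta^2}{2\mu}+o(1),
\end{equation}
uniformly in $I$ and in bounded $\theta$. Up to a factor $1+o(1)$, the left sides of Eqs.~(\ref{limZ}) and (\ref{limV}) are $e^{-\theta^2/2\mu}\hat Z$ and $e^{-\theta^2/\mu}\hat V$, where
\begin{equation}
\hat Z(\theta)=\sum_Ib_Ie^{u_\theta(I)},\qquad\hat V(\theta)=\sum_{I,J\ \text{overlap}}b_Ib_J\,e^{u_\theta(I)+u_\theta(J)}.
\end{equation}

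\sect{Truncation}
Fix $K\ge1$. Let $\mathcal E$ be the event that all arcs have $u_{\pm2T}\le K$. By Eqs.~(\ref{one}) and (\ref{shift}), its probability is at least $1-Ce^{-cK}$. As $u_\theta$ is affine, on $\mathcal E$ we have $u_\theta\le K$ for all $|\theta|\le2T$.

Call an arc {\em high} if $-7K\le y\le K$ and $|z|\le8K$. On $\mathcal E$ this is equivalent to $y\ge-7K$, since that inequality implies $2T|z|/\mu\le8K$. On $\mathcal E$, any other arc has $u_\theta=(u_0+u_{2\theta})/2<-3K$ for $|\theta|\le T$. Any pair that contains such an arc has $u_\theta(I)+u_\theta(J)<-2K$.

Sum Eqs.~(\ref{one}) and (\ref{two}) over unit intervals, at the biases $s\pm T\Delta$. For $\theta=\pm T$, the terms of $\hat Z$ and $\hat V$ that satisfy these inequalities have total mean at most $Ce^{-cK}$. The geometric series converge because $\mu<1$ and $\mu<2$ respectively. A sum of exponentials over a fixed set of terms is convex in $\theta$, so its maximum is at an endpoint. Hence on $\mathcal E$ the terms that involve a non-high arc are bounded, uniformly on $[-T,T]$, by a random variable of mean at most $Ce^{-cK}$.

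\sect{Clusters}
Let $R=\lfloor L^{1/4}\rfloor$. Call two arcs {\em neighbors} if their starting sites are within distance $L^2$. The mean number of pairs of high neighbors with $d>R$ tends to zero. For overlapping pairs it is at most $C_K\sum_{d>R}(d+1)\rho^d$ by \Eq{two}. For disjoint pairs it is at most $C_KL^2/N$, by independence and \Eq{one}.

The {\em cluster} of $I$ consists of the arcs whose two endpoints each lie within $R$ of the corresponding endpoint of $I$. We call $I$ a {\em peak} if it maximizes $h_s$ in its cluster. Ties have probability zero. Two distinct neighboring peaks have $d>R$, so the mean number of pairs of distinct neighboring high peaks also tends to zero.

Suppose that $\mathcal E$ holds and that all high neighbors have $d\le R$. The highest among the high neighbors of a high arc $I$ is then a peak, because any higher arc in its cluster would be another high neighbor of $I$. Its cluster contains $I$. Distinct high peaks are not neighbors. High arcs have length $\ell_0+O(\sqrt L)$, which lies between $R$ and $L^2$ with a large margin. Consequently two arcs from the clusters of high peaks overlap precisely when they belong to the same cluster.

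For a peak $I$ define $\Phi=\sum_Jb_Je^{h_s(J)-h_s(I)}$, summed over its cluster. The cluster contributes $\Phi e^{u_\theta(I)}e^{O(R\Delta)}$ to $\hat Z$, and the square of this to $\hat V$. Since $R\Delta\to0$, up to the truncation error and a factor $1+o(1)$ we have
\begin{equation}\label{peaks}
\hat Z(\theta)=\sum_{\text{high peaks}}\Phi\,e^{y+\theta z/\mu},\qquad\hat V(\theta)=\sum_{\text{high peaks}}\left(\Phi\,e^{y+\theta z/\mu}\right)^2 .
\end{equation}

\sect{Density of peaks}
Tilt the $\ell$ bonds of a given arc. Moving an endpoint outwards changes the height by increments of mean $-s$. Moving it inwards changes the height by increments of mean $-m$. This defines four independent random walks $\zeta_k$, $k\le R$, each with $\langle e^{\mu\zeta_k/2}\rangle^*=\rho^k$. The arc is a peak if and only if all four stay negative for $1\le k\le R$. The quantity $\Phi$ is a product of two independent sums, one for each end, whose terms are $e^{\zeta_k}$ times a bounded factor.

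As $R\to\infty$, both $\Phi$ and the peak indicator converge almost surely. Let $Q(d\Phi)$ be the limit law of $\Phi$, restricted to the peak event. Its mass is positive, because a walk with negative drift stays negative forever with positive probability. On the peak event $e^{2\zeta_k}\le e^{\mu\zeta_k/2}$, so Minkowski's inequality gives $\int\Phi^2dQ<\infty$.

Let $f_1,f_2$ be continuous with compact support, and let $f_3$ be bounded and continuous. The likelihood ratio of the tilt is $e^{-\mu h}=N^{-1}e^{-\mu y}$, hence
\begin{equation}\label{int}
\Big\langle\sum_{\text{peaks}}f_1(y)f_2(z)f_3(\Phi)\Big\rangle=\sum_\ell f_2(z)\av{e^{-\mu y}f_1(y)f_3(\Phi)\,1_{\text{peak}}}^* .
\end{equation}
The middle $n=\ell-2R$ bonds are independent of $\Phi$, of the peak event, and of the remaining part of the height, which is $O(R)$. We apply to them the local limit theorem \cite{Stone}. It states that for non-lattice increments and continuous compactly supported $f$,
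\begin{equation}
\gamma\sqrt n\,\av{f(h_n-x)}^*=\phi\left(\frac{x-nm}{\gamma\sqrt n}\right)\int f+o(1),\qquad\text{uniformly in }x .
\end{equation}
In our case $x=H+O(R)$, so the argument of $\phi$ is $z+o(1)$. Consecutive values of $z$ differ by $m/(\gamma\sqrt{\ell_0})$, and \Eq{int} becomes a Riemann sum. The mean measure of the peaks therefore converges to
\begin{equation}\label{intensity}
m^{-1}e^{-\mu y}\,dy\ \phi(z)\,dz\ Q(d\Phi).
\end{equation}

\sect{Poisson limit}
We use the Chen-Stein theorem \cite{AGG}. Consider indicators with means $q_\alpha$, each independent of the family of all its non-neighbors. Their joint law is within total variation distance $C(\beta_1+\beta_2)$ of that of independent Poisson variables with the same means. Here $\beta_1$ is the sum of $q_\alpha q_{\alpha'}$ over neighbors, and $\beta_2$ is the mean number of pairs of distinct neighbors that both occur.

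Take the indicators that an arc is a high peak with $(y,z,\Phi)$ in one cell of a finite partition. Each depends only on the bonds within distance $O(L)$ of the starting site. We have $\beta_1\le C_KL^2/N$, and $\beta_2\to0$ was shown above. The high peaks thus converge to a Poisson process with the intensity (\ref{intensity}), restricted to the high box. By continuity, the sums in \Eq{peaks} converge to the corresponding Poisson sums, uniformly in $\theta$.

In the unrestricted Poisson process, the mean number of points with $\Phi e^y>x$ is $\kappa x^{-\mu}$, where
\begin{equation}
\kappa=\frac1{\mu m}\int\Phi^\mu\,dQ\ \in(0,\infty).
\end{equation}
So $\Phi_ke^{y_k}=(\kappa/\Gamma_k)^{1/\mu}$, with independent standard normal $z_k$. The full sums are finite at $\theta=\pm T$. By convexity, the restricted sums converge to them uniformly as $K\to\infty$, while the truncation error tends to zero in probability. Restoring the factors $e^{-\theta^2/2\mu}$ and $e^{-\theta^2/\mu}$ gives \Eq{X2}.

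Finally, the passage from bias to affinity shifts $\theta$ by $\bar\eta/\Delta=o_P(1)$, and changes the normalizations by $1+o_P(1)$. The limits are continuous in $\theta$, so they are unaffected. This proves (2).

\sect{Independence}
Apply the Chen-Stein theorem to the high peaks of all the given biases together. The only new terms in $\beta_2$ come from neighbors $I,J$ that are high for two different biases $s,s'$, with exponents $\mu\ne\mu'$. Disjoint pairs contribute $O(L^2/N)$ as before. For an overlapping pair we must have
\begin{equation}
\tfrac12\mu h_s(I)+\tfrac12\mu'h_{s'}(J)\ge L-C_K .
\end{equation}
The mean exponential of the left side factorizes over bonds. A bond in only one arc gives $\rho(s)$ or $\rho(s')$. A bond in both gives $\langle e^{\mu(\eta-s)/2}e^{\mu'(\eta-s')/2}\rangle$, which is less than one by the Cauchy-Schwarz inequality. That inequality is strict because $\mu\ne\mu'$. There are at least $\ell_0/2$ bonds, so by Markov's inequality the probability is at most $C_KN^{-1-c}$. The number of pairs is $O(NL^6)$, hence $\beta_2\to0$. The limiting Poisson processes are independent, which proves (3).

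\section{Proof of statement (5)}\label{appC}

\sect{Above the thresholds}
For $s>s_1$ we have $\av r<1$, and $\av Z/N\to\av b\sum_\ell\av r^\ell=1/v_s$. The arcs with $\ell\le k$ obey a law of large numbers, since their dependence has finite range. The others contribute $O(\av r^k)$ to the mean. Hence $Z/N\to1/v_s$ in probability. As $Z$ is monotone in the bias and the limit is continuous, this holds uniformly on shrinking neighborhoods of $s$. Eqs.~(\ref{aY}) and (\ref{limV}) now give \Eq{slide}.

For $V$, organize the pairs by their intersection. At its left end, either both arcs start together or one of them extends further. This gives the mean factor $1+2\av r/(1-\av r)$. The right end similarly gives $\av{b^2}+2\av{rb}\av b/(1-\av r)$. The product is $B$, and an intersection of length $\ell$ gives $\av{r^2}^\ell$. For $s>s_2$ the preceding argument yields $V/N\to B/(1-\av{r^2})$.

\sect{At the thresholds}
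Consider $Z$ at $\mu=1$, and $V$ at $\mu=2$. The shift $\bar\eta$ changes the weights of the retained arcs by a factor $1+o_P(1)$, and can be ignored. Classify the terms by $h$ in the first case, and by $\bar h$ in the second. W.h.p.\ none exceeds $H+\sqrt L$. Those within $\sqrt L$ of $H$ have total mean $O(N\sqrt L)$, by Eqs.~(\ref{one}) and (\ref{two}).

For the remaining terms, the factor $e^{\mu h}$ of the arc, or of the intersection, is exactly the tilt. The elementary renewal theorem gives $\sum_\ell\Pr^*(h_\ell\le H-\sqrt L+x)\sim\ell_0$ for each fixed $x$. The extensions have geometrically decaying mean weights, so dominated convergence applies. The total means are asymptotic to $N\av b\ell_0$ and $NB\ell_0$ respectively.

Each of these terms is at most $CNe^{-\sqrt L}$, and is independent of all but $O(L^8)$ others. The variance is therefore at most $CL^8\cdot Ne^{-\sqrt L}\cdot NL=o(N^2)$. In probability,
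\begin{equation}
\frac{Z(s_1)}{NL}\to\frac{\av b}{m},\qquad\frac{V(s_2)}{NL}\to\frac{B}{2m}.
\end{equation}
Together with Eqs.~(\ref{aY}) and (\ref{limV}), and $Z(s_2)/N\to1/v_s$, this proves Eqs.~(\ref{c1}) and (\ref{c2}).

\section{Proof of statement (1)}\label{appD}

By Eqs.~(\ref{exact}) and (\ref{aY2}) it is enough to show that $Y\to1$. Passing to subsequences, we may assume that $M=Ns^2$ has a limit in $[0,\infty]$.

\sect{Bounded $M$}
Scale positions by $N$ and heights by $\sqrt N$. By Donsker's theorem, the height of the arc with start $x$ and length $l\in[0,1]$, including the shift $\bar\eta$, converges uniformly in distribution to
\begin{equation}
G(x,l)=\mathcal B(x+l)-\mathcal B(x)-l\,\lim\sqrt M .
\end{equation}
Here $\mathcal B$ is a periodically extended Brownian bridge. Almost surely $\max G>0$, whereas $G\le0$ at $l=0$ and $l=1$.

A continuous Gaussian process on a $\sigma$-compact metric space, whose increments between distinct points have non-zero variance, almost surely has at most one maximizer \cite{KP}. This applies to $G$ on $0<l<1$. The arcs outside any fixed neighborhood of the maximizer then have relative weight at most $CN^2e^{-\epsilon\sqrt N}$, for some random $\epsilon>0$. The arcs in a small enough neighborhood all overlap, because the maximizer has positive length. Hence $Y\to1$.

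\sect{Diverging $M$}
Let $s^\circ=s(1-M^{-1/3})$. W.h.p.\ the actual bias $s+\bar\eta$ lies between $s^\circ$ and $s^\circ(1+3M^{-1/3})$. Heights refer to $s^\circ$ unless indicated otherwise. As $s\to0$, the exponent $\mu=\mu(s^\circ)$ is of order $s$, and $1-\rho$ is of order $\mu^2$. Let $H^*$ be the largest height on the ring. We proceed in four steps.

{\em (a) The variable $\mu H^*-\ln M$ is bounded in probability.}
Extend the $\eta_n$ to an infinite independent sequence, and let $U_k=\sum_{0\le n<k}(\eta_n-s^\circ)$. Since $e^{\mu U_k}$ is a martingale, $\Pr(\sup U\ge y)\le e^{-\mu y}$. An arc through site $N$, on the ring or on the line, has a height bounded by the sum of two such suprema. This is $O_P(1/\mu)$, which is negligible compared with $(\ln M)/\mu$. It suffices to consider arcs inside $[0,N)$.

Cut the walk each time it has dropped by $1/\mu$ since the previous cut. The pieces are independent and identically distributed, and each drops by $1/\mu+O(1)$. Since $\min_{k\le N}U_k=-Ns[1+o_P(1)]$, the number of pieces before $N$ is w.h.p.\ between $cM$ and $CM$. By optional stopping, a piece rises by $y$ above its start with probability between $ce^{-\mu y}$ and $e^{-\mu y}$. The largest arc height is at least the largest rise of a completed piece. It exceeds the largest rise of all these pieces by at most $1/\mu$. This proves (a). It also shows that w.h.p.\ no arc of the line that starts in $[0,N)$ is higher than $H^*$.

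Now fix $K\ge1$ and $0<\delta<1$, and restrict to the event $|\mu H^*-\ln M|\le K$. Let $y^*$ be the multiple of $\delta/\mu$ for which $\delta/\mu\le H^*-y^*<2\delta/\mu$. It takes one of at most $2K/\delta+3$ deterministic values.

{\em (b) The arcs of height at least $y^*$ overlap pairwise, except with probability $CK\delta+o(1)$.}
Fix a possible value $y$ of $y^*$. Let $\tau_1$ be the first site at which an arc of height $\ge y$ ends. Let $\tau_2$ be the first site at which such an arc ends, among those that start at or after $\tau_1$. If there are two disjoint arcs of height $\ge y$, both stopping times are below $N$.

If in addition $y^*=y$, then after each $\tau_k$ the walk must drop by $1/\mu$ before it rises by $2\delta/\mu$. Otherwise it would produce an arc higher than $H^*$. Optional stopping bounds the probability $q$ of such a drop through $1\le qe^{-1}+(1-q)e^{2\delta+C\mu}$, so $q\le C(\delta+\mu)$. The first drop is completed before $\tau_2$, because $\mu y\to\infty$. By the strong Markov property the two drops have probability at most $C(\delta+\mu)^2$. Summing over $y$ proves (b).

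{\em (c) The arcs below $y^*$ are negligible.}
For each possible $y$, \Eq{one} bounds the mean weight of the arcs lower than $y$ by $CN\mu^{-2}e^{(1-\mu)y}\le C_K\mu^{-4}e^y$. By Markov's inequality, w.h.p.\ this weight is at most $\mu^{-5}e^y$ for all these $y$ at once. The arcs below $y^*$ therefore weigh at most $\mu^{-5}e^{H^*-\delta/\mu}$.

{\em (d) Passage to the actual bias.}
Raising the bias only lowers the weights in (c). The maximal height is a convex, non-increasing, non-negative function of the bias. For $0\le\epsilon\le3M^{-1/3}$ this gives
\begin{equation}
H^*(s^\circ)-H^*(s^\circ+\epsilon s^\circ)\le2\epsilon\,H^*(s^\circ/2)=O_P\left(\frac{M^{-1/3}\ln M}{\mu}\right)=o_P(1/\mu),
\end{equation}
where (a) was applied at the bias $s^\circ/2$. At the actual bias, the arcs in (c) thus have relative weight at most $C\mu^{-5}e^{-\delta/\mu+o_P(1/\mu)}\to0$. By (b) all the other arcs overlap pairwise. Letting $N\to\infty$, then $\delta\to0$, and then $K\to\infty$, we conclude that $Y\to1$ in probability.

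\twocolumngrid
\begin{thebibliography}{99}
\bibitem{HC} D. Hurowitz and D. Cohen, Phys. Rev. E {\bf 90}, 032129 (2014); arXiv:1404.7681.
\bibitem{Sinai} Ya. G. Sinai, Theory Probab. Appl. {\bf 27}, 256 (1983).
\bibitem{KKS} H. Kesten, M. V. Kozlov and F. Spitzer, Compositio Math. {\bf 30}, 145 (1975).
\bibitem{Derrida} B. Derrida, J. Stat. Phys. {\bf 31}, 433 (1983).
\bibitem{BCGL} J.-P. Bouchaud, A. Comtet, A. Georges and P. Le Doussal, Ann. Phys. {\bf 201}, 285 (1990).
\bibitem{Koza} Z. Koza, J. Phys. A {\bf 32}, 7637 (1999).
\bibitem{BS} A. C. Barato and U. Seifert, Phys. Rev. Lett. {\bf 114}, 158101 (2015); see also arXiv:1505.03450.
\bibitem{PBS} P. Pietzonka, A. C. Barato and U. Seifert, J. Phys. A {\bf 49}, 34LT01 (2016).
\bibitem{HC2} D. Hurowitz and D. Cohen, arXiv:1512.00258.
\bibitem{PS} J. Peterson and G. Samorodnitsky, arXiv:1011.6366.
\bibitem{ESTZ} N. Enriquez, C. Sabot, L. Tournier and O. Zindy, arXiv:1012.1959.
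\bibitem{DG} D. Dolgopyat and I. Goldsheid, arXiv:1012.2503.
\bibitem{AS} T. Akimoto and K. Saito, arXiv:1901.00624 and arXiv:2002.02101.
\bibitem{CA} P. Chebotarev and R. Agaev, Linear Algebra Appl. {\bf 356}, 253 (2002).
\bibitem{Smith} R. L. Smith, {\em Max-stable processes and spatial extremes}, manuscript (1990).
\bibitem{Kab} Z. Kabluchko, arXiv:0911.4139.
\bibitem{Derrida97} B. Derrida, Physica D {\bf 107}, 186 (1997).
\bibitem{BM} A. J. Bray and M. A. Moore, Phys. Rev. Lett. {\bf 58}, 57 (1987).
\bibitem{SY} D. Siegmund and B. Yakir, Bernoulli {\bf 6}, 191 (2000).
\bibitem{Sieg} D. Siegmund, Mitt. Verein. Schweiz. Versicherungsmath. {\bf 75}, 157 (1975).
\bibitem{Stone} C. Stone, Ann. Math. Statist. {\bf 36}, 546 (1965).
\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon, Ann. Probab. {\bf 17}, 9 (1989), Theorem 2.
\bibitem{KP} J. Kim and D. Pollard, Ann. Statist. {\bf 18}, 191 (1990), Lemma 2.6.
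\end{thebibliography}

\end{document}
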